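\documentclass[]{amsart}

\def\bc{\mathbb{C}}
\def\h{\mathcal{H}}
\def\k{\mathcal{K}}
\def\l{\mathcal{L}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\kh}{{\rm K}(\mathcal{H})}
\newcommand{\mat}[1]{{\rm M}_{#1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ran}{{\rm ran}\,}
\newcommand{\kcb}{\kappa_{\rm cb}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Norms of commutators and ranges of derivations]{Norms of commutators and ranges of derivations of non-normal operators}
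\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Johnson and Williams, for a normal operator $a$ the inequality $\|bx-xb\|\leq\kappa\|ax-xa\|$ $(x\in\bh)$ is equivalent to the inclusion $d_b(\bh)\subseteq d_a(\bh)$ between the ranges of the inner derivations. We show that for a general $a$ the inequality does not imply the inclusion, which settles a problem left open by Magajna. The operators in the example are of trace class and the inequality holds at all matrix levels.

We also determine how the best constants in the Schatten norm versions of the inequality can depend on the exponent $p$: up to an arbitrarily small error, every lower semicontinuous function of $p\in[1,\infty]$ occurs. This follows from a universality theorem, by which the norms of any linear map between spaces of matrices are approximately those of a map $[a,x]\mapsto[b,x]$.

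In the positive direction we prove that for arbitrary $a$ and $b$ the inequality implies $\|[b,t]\|_p\leq\kappa(\eps\|a\|\|t\|_p+C(\eps)\|[a,t]\|_p)$ for all $p\geq2$ and $\eps>0$, where $C(\eps)$ depends only on $\eps$.
\end{abstract}

\maketitle

\section{Introduction and notation}

A bounded operator $a$ on a complex Hilbert space $\h$ induces the derivation $d_a(x)=[a,x]=ax-xa$ of $\bh$. There are two natural ways to say that another such derivation $d_b$ is controlled by $d_a$. One is the inequality
\begin{equation}\label{dom}
\|[b,x]\|\leq\kappa\|[a,x]\|\ \ (\forall x\in\bh)
\end{equation}
for some constant $\kappa$, and the other is the inclusion
\begin{equation}\label{inc}
d_b(\bh)\subseteq d_a(\bh).
\end{equation}
For a normal $a$, Johnson and Williams \cite{JW} proved that each of these conditions holds precisely when $b=f(a)$ for a function $f$ whose divided differences form a Schur multiplier. Such functions are now called commutator Lipschitz; see the survey \cite{AP}. The theorem was later developed for other ideals and algebras by Fong \cite{F}, by Kissin and Shulman \cite{KS} and in \cite{BMS}, with $a$ still normal.

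General operators were considered by Magajna \cite{M}, who also treated a purely algebraic version of the problem in \cite{M1}. An example of Ho, quoted in \cite[Section 1]{M}, shows that (\ref{inc}) does not imply (\ref{dom}). In the other direction, (\ref{dom}) implies (\ref{inc}) if $a$ commutes with no nonzero trace class operator, and also for certain direct sums of such an operator with a diagonal one \cite[5.3, 5.4]{M}. Whether (\ref{dom}) always implies (\ref{inc}) was left open in \cite{M}. We will show that it does not, and then investigate how much of the normal theory remains true in general.

Both conditions belong to one scale. For $1\leq p\leq\infty$ let $\kappa_p(a,b)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{kp}
\|[b,x]\|_p\leq\kappa_p(a,b)\|[a,x]\|_p
\end{equation}
for all $x$ of finite rank, where $\|\cdot\|_p$ is the Schatten norm and $\|\cdot\|_\infty=\|\cdot\|$. Then (\ref{dom}) means that $\kappa_\infty(a,b)\leq\kappa$, while (\ref{inc}) means that $\kappa_1(a,b)<\infty$ \cite[4.3, 5.2]{M}. The matricial form of (\ref{dom}), studied in \cite[Section 6]{M}, is measured by
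$$\kcb(a,b)=\sup_m\kappa_\infty(a^{(m)},b^{(m)}),$$
where $a^{(m)}$ is the direct sum of $m$ copies of $a$.

In Section 2 we construct trace class operators $a$ and $b$ for which $\kcb(a,b)\leq1$, although the commutator inequality fails in every unitarily invariant norm that is not equivalent to the operator norm (Theorem \ref{th1}). In particular (\ref{inc}) fails. For $N\times N$ matrices the trivial estimate $\kappa_1\leq N\kappa_\infty$ turns out to be sharp up to an absolute factor (Corollary \ref{co1}).

In Section 3 we show that this is a special case of a general phenomenon. For any linear map $T$ between spaces of matrices there are matrices $a,b$ such that $\kappa_p(a,b)$ is arbitrarily close to the $p$-norm of $T$, for all $p$ at once, and $\kcb(a,b)$ is close to the completely bounded norm of $T$ (Theorem \ref{th2}). It follows that, up to an arbitrarily small error, lower semicontinuity is the only restriction on the function $p\mapsto\kappa_p(a,b)$ (Theorem \ref{th3}). Thus the set of exponents for which this function is finite can be any $F_\sigma$ subset of $[1,\infty]$.

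For a selfadjoint $a$, by contrast, this set is $\emptyset$, $(1,\infty)$ or $[1,\infty]$. Indeed, if it is not empty, then $b$ is a Lipschitz function of $a$ by \cite[3.5, 4.1]{M}. Hence the set contains $(1,\infty)$ by the theorem of Potapov and Sukochev \cite{PS}, and by \cite{JW} it contains either both endpoints or neither.

So (\ref{dom}) implies no estimate of the form (\ref{kp}) with $p<\infty$. Nevertheless, in Section 4 we prove that for arbitrary operators it forces $\|[b,t]\|_p$ to be small whenever $\|[a,t]\|_p$ is small, provided that $p\geq2$. The modulus of continuity depends neither on the operators nor on $p$ (Theorem \ref{th4}). By duality this yields an approximate range inclusion in the Schatten classes with exponents between $1$ and $2$ (Corollary \ref{co4}). The proof rests on Voiculescu's theorem and on a result of Brown \cite{B} about traces of commutators.

We have not been able to treat $p<2$. In particular the question from \cite{M}, whether (\ref{dom}) implies that $d_b(\bh)$ is contained in the norm closure of $d_a(\bh)$, remains open.

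We denote by $\kh$ the compact operators, by $S_p$ the Schatten classes (with $S_\infty=\kh$), and by $\xi\otimes\eta^*$ the operator $\zeta\mapsto\inner{\zeta}{\eta}\xi$. The algebra of $n\times n$ matrices is $\mat{n}$, with identity $1_n$ and matrix units $e_{ij}$.

Unitarily invariant norms $\nu$ are defined on finite rank operators and normalized by $\nu(1_1)=1$, and $\kappa_\nu(a,b)$ is defined as in (\ref{kp}). For a linear map $T$ between spaces of matrices, $\|T\|_\nu$ is its norm when both spaces carry the norm $\nu$. We also allow $\nu$ to be the symbol cb. In that case an inequality such as $\nu(Ty)\leq C\nu(y)$ refers to the operator norm and to matrices $y$ of all sizes with entries in the domain of $T$, the map being applied entrywise.

\section{Does the norm inequality imply the range inclusion?}

\begin{theorem}\label{th1}
There exist trace class operators $a$ and $b$ on a separable Hilbert space, with $b$ a norm limit of polynomials in $a$, such that $\kcb(a,b)\leq1$ and $\kappa_\nu(a,b)=\infty$ for every unitarily invariant norm $\nu$ that is not equivalent to the operator norm. In particular $a$ and $b$ satisfy (\ref{dom}), but not (\ref{inc}).
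\end{theorem}

The example will be a direct sum of matrices. For matrices the range of $d_a$ is described by trace conditions. We will arrange that $[a,x]\mapsto[b,x]$ is the restriction of a map of large norm, and that these conditions reduce the large part of the map to a term of our choice.

\begin{re}\label{re1}
Each linear map from $\mat{n}$ to $\mat{N}$ is a linear combination of the maps $y\mapsto uyv$, where $u$ and $v$ are rectangular matrix units. These maps are contractive for every $\nu$, including cb. Hence a fixed linear map is bounded uniformly in $\nu$, and convergence $T_j\to T$ implies that $\sup_\nu\|T_j-T\|_\nu\to0$. The same holds for maps defined on a fixed subspace of $\mat{n}$.
\end{re}

\begin{lemma}\label{le1}
Let $\mathcal{V}$ be a finite dimensional vector space, $\xi\in\mathcal{V}$ a nonzero vector and $Z$ the space of all operators $z$ on $\mathcal{V}$ with $\tr\,z=0$ and $z\xi=0$. There is a linear map $\Lambda$ from $Z$ into the operators on $\mathcal{V}$ with the following property. For every $\gamma>0$ there exists an operator $c$ on $\mathcal{V}$ with $\dim\mathcal{V}$ distinct eigenvalues such that $z-\gamma\Lambda(z)$ is in the range of $d_c$ for all $z\in Z$.
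\end{lemma}

\begin{proof}
Use matrices relative to a basis $\xi_0=\xi,\xi_1,\ldots,\xi_r$. The operators $E_j=e_{jj}+\gamma^{-1}e_{0j}$ ($1\leq j\leq r$) and $E_0=1-\sum_{j\geq1}E_j$ are idempotents of rank one, and $E_iE_j=0$ for $i\ne j$. Put $c=\sum_jjE_j$. The range of $d_c$ consists of all $w$ with $E_jwE_j=0$ for all $j$. These equations are equivalent to
$$\tr\,w=0\ \ \mbox{and}\ \ w_{jj}+\gamma^{-1}w_{j0}=0\ \ (1\leq j\leq r).$$
Since $z_{j0}=0$ for $z\in Z$, we may take $\Lambda(z)=\sum_{j\geq1}z_{jj}e_{j0}$.
\end{proof}

\begin{pr}\label{pr1}
Given $q_1,\ldots,q_r\in\mat{n}$ and $\omega_1,\ldots,\omega_r\in\bc$, let
$$Y=\{y\in\mat{n}:\,\tr(q_ky)=0\ \mbox{for all}\ k\},\qquad\Theta:Y\to\mat{n},\ \ \Theta(y)=\sum_{k=1}^r\omega_kq_kyq_k,$$
and $N=2n+1+\sum_k(1+{\rm rank}\,q_k)$. For every $\eps>0$ there exist a matrix $a\in\mat{N}$ with $N$ distinct eigenvalues and a polynomial $b$ in $a$ such that
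$$\big|\kappa_\nu(a,b)-\|\Theta\|_\nu\big|\leq\eps$$
for all unitarily invariant norms $\nu$ and for $\nu={\rm cb}$.
\end{pr}

\begin{proof}
The construction depends on three positive parameters $L$, $\gamma$ and $\delta$, which will be chosen in this order.

We first realize the $q_k$ as limits of multiples of idempotents. For $k\geq1$ let $\k_k$ be a Hilbert space of dimension $1+{\rm rank}\,q_k$. Write $q_k=\alpha_k\beta_k$ with $\beta_k:\bc^n\to\k_k$ and $\alpha_k:\k_k\to\bc^n$, and choose a nonzero $\xi_k\in\k_k$ with $\alpha_k\xi_k=0$. Let $\k_0=\bc\xi_0$ be one-dimensional, let $\k=\oplus_{k=0}^r\k_k$, and let $\iota_k:\k_k\to\k$ be the inclusions. On $\bc^N=\bc^n\oplus\k\oplus\bc^n$ define
$$P_k=\left[\begin{array}{c}L\alpha_k\\ \iota_k\\0\end{array}\right]\left[\begin{array}{ccc}0&\iota_k^*&L\beta_k\end{array}\right]\ \ (1\leq k\leq r),\qquad P_0=1-\sum_{k=1}^rP_k.$$
Then $P_0,\ldots,P_r$ are idempotents, $P_kP_l=0$ for $k\ne l$, and $P_k\xi_k=\xi_k$ for all $k\geq0$.

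For $y\in\mat{n}$ let $\hat{y}$ and $\check{y}$ be the $3\times3$ block matrices whose only nonzero block is $y$, placed in position $(1,3)$ and $(3,1)$ respectively. Then for $k\geq1$
\begin{equation}\label{21}
\lim_{L\to\infty}L^{-2}P_k=\hat{q}_k\qquad\mbox{and}\qquad\tr(P_k\check{y})=L^2\tr(q_ky).
\end{equation}
Since $\tr\,\check{y}=0$, it follows that $\tr(P_k\check{y})=0$ for $y\in Y$ and all $k\geq0$. Moreover $\check{y}\xi_k=0$.

Identify $P_k\mat{N}P_k$ with the algebra of operators on $\ran P_k$. For $y\in Y$ the element $P_k\check{y}P_k$ has trace zero and annihilates $\xi_k$, so Lemma \ref{le1} applies to it. We obtain $c_k\in P_k\mat{N}P_k$, with distinct eigenvalues on $\ran P_k$, such that the linear map
$$J(y)=\check{y}-\gamma\sum_{k=0}^r\Lambda_k(P_k\check{y}P_k)\ \ (y\in Y)$$
takes its values in the space
$$\crr=\{w\in\mat{N}:\,P_kwP_k\in d_{c_k}(P_k\mat{N}P_k)\ \mbox{for}\ k=0,\ldots,r\}.$$
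For a fixed $L$ the map $J$ converges to $y\mapsto\check{y}$ as $\gamma\to0$.

Now put $\omega_0=0$ and
$$a=\sum_{k=0}^r(kP_k+\delta c_k),\qquad b=\delta L^{-4}\sum_{k=0}^r\omega_kc_k.$$
For small $\delta$ the matrix $a$ has $N$ distinct eigenvalues. Since $b$ commutes with $a$, it is a polynomial in $a$.

Each space $P_k\mat{N}P_l$ is invariant under $d_a$ and $d_b$. If $k=l$, then on this space $d_a=\delta d_{c_k}$ and $d_b=L^{-4}\omega_kd_a$. If $k\ne l$, then on this space $d_a=(k-l)\,{\rm id}+O(\delta)$ is invertible for small $\delta$, and $d_b=O(\delta)$. Consequently $d_a(\mat{N})=\crr$ and $d_b=\Phi d_a$, where $\Phi$ is a linear map on $\mat{N}$ that converges, as $\delta\to0$, to the map
$$\Phi_L(w)=L^{-4}\sum_{k=1}^r\omega_kP_kwP_k.$$
In particular $\kappa_\nu(a,b)=\|\Phi|\crr\|_\nu$.

Let $\Theta_0$ be the map on all of $\mat{n}$ given by the same formula as $\Theta$. By (\ref{21}), as $L\to\infty$ the maps $\Phi_L$ converge to
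$$\Phi_\infty(w)=\widehat{\Theta_0(w_{31})},$$
where $w_{31}$ is the $(3,1)$ block of $w$.

To compare $\crr$ with $Y$, fix a linear projection $\Pi$ of $\mat{n}$ onto $Y$. Since ${\rm id}-\Pi$ vanishes on $Y$, there are $g_k\in\mat{n}$ such that $y-\Pi y=\sum_k\tr(q_ky)g_k$. Put
$$\Delta_L(w)=\sum_{k=1}^r\tr\big((\hat{q}_k-L^{-2}P_k)w\big)g_k\ \ (w\in\mat{N}),$$
so that $\Delta_L\to0$ as $L\to\infty$. If $w\in\crr$, then $\tr(P_kw)=0$ for all $k$, hence
\begin{equation}\label{22}
w_{31}-\Delta_L(w)=\Pi(w_{31})\in Y.
\end{equation}

Let $0<\eta<1$. By Remark \ref{re1} we can choose $L$, then $\gamma$, and then $\delta$ so that the three maps $\Delta_L$, $\Phi-\Phi_\infty$ and $y\mapsto J(y)-\check{y}$ have norm at most $\eta$ for every $\nu$. Let $K=\sup_\nu\|\Theta_0\|_\nu$, a finite number that does not depend on the parameters. For $w\in\crr$ we get from (\ref{22})
$$\nu(\Phi w)\leq\nu(\Theta_0(w_{31}))+\eta\nu(w)\leq\big((1+\eta)\|\Theta\|_\nu+(K+1)\eta\big)\nu(w).$$
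Conversely, for $y\in Y$ the element $w=J(y)$ of $\crr$ satisfies $\nu(w)\leq(1+\eta)\nu(y)$ and
$$\nu(\Phi w)\geq\nu(\Phi_\infty\check{y})-(K+2)\eta\nu(y)=\nu(\Theta y)-(K+2)\eta\nu(y).$$
Thus $\kappa_\nu(a,b)$ differs from $\|\Theta\|_\nu$ by at most $(2K+2)\eta$.
\end{proof}

\begin{co}\label{co1}
For every $n$ and $\eps>0$ there exist $a\in\mat{5n+3}$ with distinct eigenvalues and a polynomial $b$ in $a$ such that $\kcb(a,b)\leq2+\eps$ and $\kappa_\nu(a,b)\geq\nu(1_n)-\eps$ for all unitarily invariant norms $\nu$.
\end{co}

\begin{proof}
Index the rows and columns in $\mat{n+1}$ by $0,\ldots,n$ and put $e=1-e_{00}$. For a large $M$ take $q_k=Me_{kk}-e_{00}$ and $\omega_k=M^{-1}$ ($1\leq k\leq n$) in Proposition \ref{pr1}, so that $N=5n+3$. The space $Y$ is defined by the equations $My_{kk}=y_{00}$, hence for $y\in Y$
$$\Theta(y)=y_{00}e-(eye_{00}+e_{00}ye)+\frac{n}{M}y_{00}e_{00}.$$
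The first two terms are complete contractions in $y$, so $\|\Theta\|_{\rm cb}\leq2+n/M$.

The matrix $y=e_{00}+M^{-1}e$ is in $Y$ and satisfies $\nu(y)\leq1+n/M$ and $\nu(\Theta y)\geq\nu(e)=\nu(1_n)$. Since $\nu(1_n)\leq n$, this gives $\|\Theta\|_\nu\geq\nu(1_n)-n^2/M$. It remains to choose $M$ large enough and to apply Proposition \ref{pr1}.
\end{proof}

For any $a,b\in\mat{N}$ we have $\kappa_\nu(a,b)\leq\nu(1_N)\kappa_\infty(a,b)$, and $\nu(1_{5n+3})\leq8\nu(1_n)$. So this trivial estimate is optimal up to an absolute factor, for every $\nu$.

\begin{lemma}\label{le2}
For each $n\geq1$ let $a_n$ be an operator on a finite dimensional Hilbert space $\h_n$ and $b_n$ a polynomial in $a_n$. Given $\eps>0$, there exist positive numbers $\lambda_n,\delta_n$ such that the operators
$$a=\oplus_n(\lambda_n1+\delta_na_n),\qquad b=\oplus_n\delta_nb_n$$
are of trace class, $b$ is a norm limit of polynomials in $a$, and
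$$\sup_n\kappa_\nu(a_n,b_n)\leq\kappa_\nu(a,b)\leq\sup_n\kappa_\nu(a_n,b_n)+\eps$$
for all Schatten norms $\nu$ and for $\nu={\rm cb}$. The first inequality holds for all unitarily invariant norms.
\end{lemma}

\begin{proof}
Choose $\lambda_n$ so that $\lambda_{n+1}\leq\lambda_n/2$ and $\sum_n\lambda_n\dim\h_n<\infty$. Then choose $\delta_n$ so that
$$\delta_n\|a_n\|\leq\lambda_n/8,\qquad\delta_n\|b_n\|\leq2^{-n}\eta\lambda_n,\qquad\mbox{where}\ \eta=\eps/13.$$
Clearly $a$ and $b$ are of trace class.

Let $E_n$ be the projection onto $\h_n$. The summands of $a$ have their spectra in disjoint discs, so the $E_n$ are Riesz projections of $a$. Since the spectrum of $a$ is countable, Runge's theorem shows that they are norm limits of polynomials in $a$. Hence so is $b=\sum_nbE_n$.

The first inequality follows by considering $x=E_nxE_n$. For the second let $x$ have finite rank, and put $F_n=\sum_{m>n}E_m$ and $x_n=E_nxF_n$. Since $\|(a-\lambda_n1)E_n\|\leq\lambda_n/8$ and $\|aF_n\|\leq9\lambda_n/16$, we have
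$$\|[a,x]\|_p\geq\|E_n[a,x]F_n\|_p=\|[a,x_n]\|_p\geq\frac{5}{16}\lambda_n\|x_n\|_p.$$
Therefore
$$\|E_n[b,x]F_n\|_p\leq2^{1-n}\eta\lambda_n\|x_n\|_p\leq\frac{32}{5}2^{-n}\eta\|[a,x]\|_p.$$
The same estimate holds for $F_n[b,x]E_n$. Summing over $n$, we see that the off-diagonal part of $[b,x]$ has norm at most $\eps\|[a,x]\|_p$. The diagonal part satisfies
$$\Big\|\sum_nE_n[b,x]E_n\Big\|_p\leq\sup_n\kappa_p(a_n,b_n)\Big\|\sum_nE_n[a,x]E_n\Big\|_p\leq\sup_n\kappa_p(a_n,b_n)\|[a,x]\|_p.$$
For $\nu={\rm cb}$ apply the same argument with $p=\infty$ to $a^{(m)}$ and $b^{(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Apply Lemma \ref{le2} to the pairs from Corollary \ref{co1}, taking $\eps=1$ in both statements. We obtain $a$ and $b$ with $\kcb(a,b)\leq4$ and $\kappa_\nu(a,b)\geq\sup_n\nu(1_n)-1$. Since $\|x\|\leq\nu(x)\leq\nu(1_n)\|x\|$ for $x$ of rank $n$, this supremum is finite only if $\nu$ is equivalent to the operator norm. Now replace $b$ by $b/4$. The inclusion (\ref{inc}) fails because $\kappa_1(a,b)=\infty$.
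\end{proof}

\section{Which inequalities between commutators can occur?}

\begin{theorem}\label{th2}
Let $\ce$ be a subspace of $\mat{n}$ and $T:\ce\to\mat{n}$ a linear map. For every $\eps>0$ there exist a matrix $a$ with distinct eigenvalues and a polynomial $b$ in $a$ such that
$$\big|\kappa_p(a,b)-\|T\|_p\big|\leq\eps\ \ (1\leq p\leq\infty)\qquad\mbox{and}\qquad\big|\kcb(a,b)-\|T\|_{\rm cb}\big|\leq\eps.$$
\end{theorem}

\begin{proof}
Extend $T$ to a linear map on $\mat{n}$; the symbol $\|T\|_\nu$ will continue to denote the norm on $\ce$. For any representation $Tz=\sum_j\tr(s_jz)g_j$ put
$$T'z=\sum_jg_jzs_j,\qquad T''z=\sum_js_jzg_j\ \ (z\in\mat{n}).$$
These maps do not depend on the representation, since the extended map determines the tensor $\sum_jg_j\otimes s_j$. We first show that the conclusion holds up to an additional error $\|T'\|_\nu+\|T''\|_\nu$, and then that this error can be made small.

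Write $Tz=\sum_{i,j}\tr(s_{ij}z)e_{ij}$, and choose finitely many $f_l\in\mat{n}$ such that $\ce$ is defined by the equations $\tr(f_lz)=0$. For a large $M$ we will apply Proposition \ref{pr1} in $\mat{2n}$ to the matrices
$$Me_{ij}\oplus(-s_{ij})\ \ \mbox{with weights}\ M^{-1},\qquad0\oplus f_l\ \ \mbox{with weights}\ 0.$$
A block matrix $y=[y_{kl}]_{k,l=1}^2$ belongs to the corresponding space $Y$ if and only if $y_{22}\in\ce$ and $My_{11}^{\,t}=Ty_{22}$, where $t$ denotes transposition. Since $\sum_{i,j}e_{ij}ze_{ij}=z^t$, for $y\in Y$ we have
$$\Theta(y)=\left[\begin{array}{cc}Ty_{22}&-T'y_{12}\\-T''y_{21}&M^{-1}\sum_{i,j}s_{ij}y_{22}s_{ij}\end{array}\right].$$
This gives an upper bound for $\|\Theta\|_\nu$. A lower bound is obtained from the elements $y=M^{-1}(Tz)^t\oplus z$ with $z\in\ce$. By Remark \ref{re1} we have, uniformly in $\nu$,
\begin{equation}\label{31}
\|T\|_\nu-O(M^{-1})\leq\|\Theta\|_\nu\leq\|T\|_\nu+\|T'\|_\nu+\|T''\|_\nu+O(M^{-1}).
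\end{equation}

Now let $\mathbb{E}={\rm id}\otimes m^{-1}\tr:\mat{n}\otimes\mat{m}\to\mat{n}$ and
$$\ce_m=\mathbb{E}^{-1}(\ce),\qquad T_mz=T(\mathbb{E}z)\otimes1_m.$$
The map $z\mapsto\mathbb{E}z\otimes1_m$ is an average of unitary conjugations, hence contractive for every $\nu$, and it projects $\ce_m$ onto $\ce\otimes1_m$. Moreover $\|z\otimes1_m\|_p=m^{1/p}\|z\|_p$. It follows that the norms of $T_m$ on $\ce_m$ satisfy
$$\|T_m\|_p=\|T\|_p\ \ (1\leq p\leq\infty),\qquad\|T_m\|_{\rm cb}=\|T\|_{\rm cb}.$$
On the other hand $T_mz=m^{-1}\sum_{i,j}\tr((s_{ij}\otimes1)z)\,e_{ij}\otimes1$, so that
$$T_m'z=\frac{1}{m}\sum_{i,j}(e_{ij}\otimes1)z(s_{ij}\otimes1),$$
and similarly for $T_m''$. Thus both $T_m'$ and $T_m''$ have norm at most $m^{-1}\sum_{i,j}\|s_{ij}\|$ for every $\nu$. To finish the proof, choose $m$ large, use (\ref{31}) for $T_m$ with $M$ large, and apply Proposition \ref{pr1}.
\end{proof}

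Since $T$ need only be defined on a subspace, its norms are not subject to interpolation inequalities. This leads to the following description of the functions $p\mapsto\kappa_p(a,b)$.

\begin{theorem}\label{th3}
For any $a,b\in\bh$ the function $p\mapsto\kappa_p(a,b)$ is lower semicontinuous on $[1,\infty]$. Conversely, let $\varphi:[1,\infty]\to[0,\infty]$ be lower semicontinuous and $\eps>0$. Then there exist trace class operators $a$ and $b$, with $b$ a norm limit of polynomials in $a$, such that
$$\varphi(p)-\eps\leq\kappa_p(a,b)\leq\varphi(p)+\eps\ \ (1\leq p\leq\infty)$$
and $\kcb(a,b)\leq\varphi(\infty)+\eps$.
\end{theorem}

\begin{proof}
For each $x$ of finite rank the norms $\|[a,x]\|_p$ and $\|[b,x]\|_p$ are continuous on $[1,\infty]$. Hence the sets $\{p:\,\kappa_p(a,b)\leq\kappa\}$ are closed, which proves the first statement.

For the converse write $u=1/p$. Given $u_0=1/p_0\in[0,1]$ and an integer $m\geq2$, consider the following diagonal matrices of size $m^2+1$:
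$$y=m^{u_0}1_1\oplus m^{-u_0}1_{m^2},\qquad z=2^{u_0}1_m\oplus0.$$
Then $\|z\|_p=2^{u_0}m^u$. The inequality between the arithmetic and geometric means gives $\|y\|_p\geq(2m)^u$, with equality for $p=p_0$. Looking at the two summands of $y$ separately, we also get $\|y\|_p\geq m^{u+|u-u_0|}$. Thus the continuous function $\psi(p)=\|z\|_p/\|y\|_p$ satisfies
\begin{equation}\label{32}
\psi(p_0)=1,\qquad\psi(p)\leq\min\{2^{u_0-u},\,2m^{-|u-u_0|}\}.
\end{equation}
For $c\geq0$ the linear map $T$ on $\bc y$ with $Ty=cz$ has $\|T\|_p=c\psi(p)$. Since its domain is one-dimensional, $\|T\|_{\rm cb}=c\psi(\infty)$.

Let $\mathcal{F}$ be the family of all functions $c\psi$ of this form that satisfy $c\psi\leq\varphi+\eps$. Fix $p_0$ and a finite $c$ with $0\leq c\leq\varphi(p_0)$. By lower semicontinuity $c\,2^{u_0-u}\leq\varphi(p)+\eps$ on a neighborhood of $p_0$. Outside this neighborhood $2cm^{-|u-u_0|}\leq\eps$ if $m$ is large. By (\ref{32}) the corresponding function $c\psi$ belongs to $\mathcal{F}$ and takes the value $c$ at $p_0$. Hence
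$$\varphi\leq\sup\mathcal{F}\leq\varphi+\eps.$$

Since $C[1,\infty]$ is separable, the same supremum is given by a sequence in $\mathcal{F}$. Apply Theorem \ref{th2} to the corresponding maps $T$, and then Lemma \ref{le2} to the resulting pairs of matrices. This proves the theorem with $3\eps$ in place of $\eps$.
\end{proof}

\begin{co}\label{co2}
A subset of $[1,\infty]$ has the form $\{p:\,\kappa_p(a,b)<\infty\}$ for some operators $a,b$ if and only if it is an $F_\sigma$ set. The operators can be chosen as in Theorem \ref{th3}.
\end{co}

\begin{proof}
Necessity follows from lower semicontinuity. For the union of an increasing sequence of closed sets $F_k$, apply Theorem \ref{th3} to $\varphi(p)=\inf\{k:\,p\in F_k\}$.
\end{proof}

For example, the set $\{1\}$ gives operators that satisfy (\ref{inc}) but not (\ref{dom}), although $b$ lies in the closed algebra generated by $a$ and $1$. The set $\{1,\infty\}$ gives operators that satisfy both (\ref{dom}) and (\ref{inc}), but admit no commutator estimate in the Hilbert--Schmidt norm.

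If $a$ is normal, then $\kcb(a,b)=\kappa_\infty(a,b)$ by an observation of Kissin and Shulman (see \cite[4.4]{M}). This also fails in general.

\begin{co}\label{co3}
There exist trace class operators $a,b$ such that $\kappa_p(a,b)\leq2$ for all $p\in[1,\infty]$, but $\kcb(a,b)=\infty$.
\end{co}

\begin{proof}
Transposition on $\mat{n}$ is isometric for all Schatten norms and has completely bounded norm $n$ (see \cite{Pa}). Apply Theorem \ref{th2} and Lemma \ref{le2} with $\eps=1/2$.
\end{proof}

\section{An estimate for arbitrary operators}

\begin{theorem}\label{th4}
For every $\eps>0$ there exists a constant $C(\eps)$ with the following property. If $\h$ is a Hilbert space and $a,b\in\bh$ satisfy (\ref{dom}), then
\begin{equation}\label{41}
\|[b,t]\|_p\leq\kappa\big(\eps\|a\|\|t\|_p+C(\eps)\|[a,t]\|_p\big)
\end{equation}
for all $p\in[2,\infty]$ and all $t\in S_p$.
\end{theorem}

By Theorem \ref{th1} the first term on the right side cannot be omitted for any $p<\infty$, even if the constant is allowed to depend on $a$ and $b$. Note also that no smallness of $[a^*,t]$ is required. For the proof we need two lemmas and a proposition about module maps.

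The first lemma is a variant of a theorem of Brown \cite{B} on finite rank commutators of operators from Schatten classes. We include its short proof.

\begin{lemma}\label{le3}
If $c$ is a bounded operator, $h$ is a Hilbert--Schmidt operator and $f=[c,h]$ has finite rank, then $\tr f=0$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $f$. Let $\k_n$ be the span of the spaces $w(\ran f)$, where $w$ runs over all words of length at most $n$ in $c$ and $h$. Interchanging two adjacent letters in a word of length $n$ changes it by an operator with range in $\k_{n-2}$. Hence $\k_n$ is spanned by $\k_{n-1}$ and the $n+1$ spaces $c^jh^{n-j}(\ran f)$.

Let $E_n$ be the projection onto $\k_n$ and $G_n=E_{n+1}-E_n$, so that $G_n$ has rank at most $r(n+2)$. We have $f=E_nf$, and both $c$ and $h$ map $\k_n$ into $\k_{n+1}$. Since the commutator of the compressions of $c$ and $h$ to $\k_n$ has trace zero,
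$$\tr f=\tr(E_nfE_n)=\tr(E_ncG_nhE_n)-\tr(E_nhG_ncE_n).$$
Consequently
$$|\tr f|^2\leq2r(n+2)\|c\|^2\big(\|G_nh\|_2^2+\|hG_n\|_2^2\big).$$
Divide by $n+2$ and sum over $n$. The right sides have a finite sum, because the $G_n$ are mutually orthogonal. Hence $\tr f=0$.
\end{proof}

The next lemma uses Voiculescu's theorem in the same way as \cite{H} and \cite[6.1]{M}. All representations below are unital $*$-representations.

\begin{lemma}\label{le4}
Let $a,b\in\bh$ satisfy $\kappa_\infty(a,b)\leq1$, and let $\ca$ be the C$^*$-algebra generated by $a$, $b$ and $1$. If $\sigma$ is a representation of $\ca$ on a separable Hilbert space $\h_\sigma$ that annihilates $\ca\cap\kh$, then $\kappa_\infty(\sigma(a),\sigma(b))\leq1$.
\end{lemma}

\begin{proof}
Since $\ca$ is separable, there is a separable reducing subspace on which every element of $\ca$ has the same norm and the same essential norm as on $\h$. So we may assume that $\h$ is separable. By Voiculescu's theorem \cite{V}, \cite{A} there are isometries $w_n:\h_\sigma\to\h$ such that $\|vw_n-w_n\sigma(v)\|\to0$ for all $v\in\ca$. Applying this to $v$ and $v^*$, we see that for every bounded operator $y$ on $\h_\sigma$
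$$\|[v,w_nyw_n^*]-w_n[\sigma(v),y]w_n^*\|\to0.$$
The conclusion follows by putting $x=w_nyw_n^*$ in (\ref{dom}).
\end{proof}

\begin{pr}\label{pr2}
Let $\cb$ be a separable unital C$^*$-algebra, and let $a,b\in\cb$ satisfy $\kappa_\infty(\sigma(a),\sigma(b))\leq1$ for every representation $\sigma$ of $\cb$ on a separable Hilbert space. Let $\pi$ be a representation of $\cb$ on a Hilbert space $\l$, and let $\theta:\cb\to\l$ be a bounded linear map such that
$$\theta(av)=\pi(a)\theta(v)\ \ (\forall v\in\cb).$$
Then $\theta(b)=\pi(b)\theta(1)$.
\end{pr}

\begin{proof}
We may assume that $\|\theta\|\leq1$ and that $\l$ is separable. We claim that for every Hilbert--Schmidt operator $w$ on $\l$ there is a positive functional $\psi_w$ on $\cb$ such that
\begin{equation}\label{42}
\|\psi_w\|\leq\|w\|_2^2\qquad\mbox{and}\qquad\|w\theta(v)\|^2\leq\psi_w(v^*v)\ \ (v\in\cb).
\end{equation}
Indeed, let $(\eta_j)$ be an orthonormal basis of $\l$. The functional $v\mapsto\inner{w\theta(v)}{\eta_j}$ has norm at most $\|w^*\eta_j\|$. By the polar decomposition of functionals there is a state $\psi_j$ such that
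$$|\inner{w\theta(v)}{\eta_j}|^2\leq\|w^*\eta_j\|^2\psi_j(v^*v).$$
So we may take $\psi_w=\sum_j\|w^*\eta_j\|^2\psi_j$.

Let $y$ be a Hilbert--Schmidt operator on $\l$, $w=[\pi(a),y]$ and $\delta>0$. Let $\sigma$ be the GNS representation of $\psi_w+\delta\psi_y$, with the cyclic vector $\zeta\in\h_\sigma$, so that $\|\zeta\|^2\leq\|w\|_2^2+\delta\|y\|_2^2$. By (\ref{42}) the formula $x\sigma(v)\zeta=y\theta(v)$ defines a bounded operator $x:\h_\sigma\to\l$. Moreover
$$(\pi(a)x-x\sigma(a))\sigma(v)\zeta=\pi(a)y\theta(v)-y\theta(av)=w\theta(v),$$
hence $\|\pi(a)x-x\sigma(a)\|\leq1$, again by (\ref{42}).

The hypothesis, applied to $\pi\oplus\sigma$, now gives $\|\pi(b)x-x\sigma(b)\|\leq1$. Evaluating this operator at $\zeta$ and letting $\delta\to0$, we obtain
\begin{equation}\label{43}
\|\pi(b)y\theta(1)-y\theta(b)\|\leq\|[\pi(a),y]\|_2
\end{equation}
for all Hilbert--Schmidt operators $y$ on $\l$.

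Fix $\eta\in\l$ and consider the finite rank operator
$$f=\theta(1)\otimes(\pi(b)^*\eta)^*-\theta(b)\otimes\eta^*.$$
By (\ref{43}) we have $|\tr(yf)|\leq\|\eta\|\|[\pi(a),y]\|_2$. Hence there is a Hilbert--Schmidt operator $h$ such that
$$\tr(yf)=\tr([\pi(a),y]h)=\tr(y[h,\pi(a)])$$
for all such $y$. Thus $f=[h,\pi(a)]$, and Lemma \ref{le3} yields
$$\inner{\pi(b)\theta(1)-\theta(b)}{\eta}=\tr f=0.$$
Since $\eta$ is arbitrary, the proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
If $a=0$ or $\kappa=0$, then $b$ is a scalar and there is nothing to prove. Otherwise, by homogeneity we may suppose that $\|a\|=\kappa=1$. Fix a unit vector $\xi_0$. For each $\xi\in\h$ we have
$$(b-\inner{b\xi_0}{\xi_0}1)\xi=[b,\xi\otimes\xi_0^*]\xi_0.$$
So after subtracting a scalar from $b$ we may also suppose that $\|b\|\leq2$.

Assume that the theorem fails for some $\eps>0$. Then there are pairs $a_k,b_k$ on Hilbert spaces $\h_k$, normalized in this way, exponents $p_k\geq2$ and operators $t_k$ with $\|t_k\|_{p_k}=1$ such that
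$$\|[b_k,t_k]\|_{p_k}>\eps+k\|[a_k,t_k]\|_{p_k}.$$
In particular $\|[a_k,t_k]\|_{p_k}\leq4/k$. By (\ref{dom}) this implies
\begin{equation}\label{44}
\|[b_k,t_k]\|\leq\|[a_k,t_k]\|\leq4/k.
\end{equation}
Define $r_k\in[2,\infty]$ by $1/r_k=1/2-1/p_k$; this is where the condition $p_k\geq2$ is used. By the converse of H\"older's inequality there are $s_k\in{\rm B}(\h_k)$ with
$$\|s_k\|_{r_k}\leq1\qquad\mbox{and}\qquad\|[b_k,t_k]s_k\|_2>\eps.$$

Fix a free ultrafilter on the positive integers. Let $\h$ now denote the ultraproduct of the spaces $\h_k$, and let $\l$ be the ultraproduct of the Hilbert spaces $S_2(\h_k)$. A bounded sequence $(v_k)$, $v_k\in{\rm B}(\h_k)$, induces an operator $v$ on $\h$ with $\|v\|=\lim\|v_k\|$, the limit being taken along the ultrafilter. These operators form a C$^*$-algebra $\cm$, and left multiplication defines a representation $\pi$ of $\cm$ on $\l$.

The finite rank operators on $\h$ are exactly those induced by sequences of uniformly bounded rank. In particular $\kh\subseteq\cm$. It follows that the operators $a,b\in\cm$ induced by $(a_k)$ and $(b_k)$ satisfy $\kappa_\infty(a,b)\leq1$.

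Define
$$\theta_0:\cm\to\l,\qquad\theta_0(v)=(t_kv_ks_k).$$
By H\"older's inequality $\theta_0$ is a well-defined contraction, and $\|[a_k,t_k]v_ks_k\|_2\to0$. Hence $\theta_0(av)=\pi(a)\theta_0(v)$ for all $v\in\cm$. The vector
$$\zeta=\pi(b)\theta_0(1)-\theta_0(b)=([b_k,t_k]s_k)$$
has norm at least $\eps$. We will obtain a contradiction by showing that $\zeta=0$.

Let $\l_1$ be the subspace of all vectors in $\l$ that are annihilated by $\pi(\kh)$. Since $\kh$ is an ideal in $\cm$, the projection $Q$ onto $\l_1$ commutes with $\pi(\cm)$. If $v$ is induced by a bounded sequence $(v_k)$ of uniformly bounded rank, then by (\ref{44})
$$\|v_k[b_k,t_k]s_k\|_2\leq\|v_k\|_2\|[b_k,t_k]\|\to0.$$
Hence $\zeta\in\l_1$.

For such $v$ the range projections of the operators $t_kv_ks_k$ also have uniformly bounded rank. They induce a finite rank projection $e$ with $\pi(e)\theta_0(v)=\theta_0(v)$, so $Q\theta_0(v)=0$. Thus the map $\theta=Q\theta_0$ vanishes on $\kh$.

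Let $\ca$ be the C$^*$-algebra generated by $a$, $b$ and $1$, and put $\cb=\ca/(\ca\cap\kh)$. By the previous paragraph $\theta$ induces a bounded map from $\cb$ to $\l_1$, and $\pi$ induces a representation of $\cb$ on $\l_1$. (If $\cb=0$, then $\l_1=0$ and the proof is complete.) By Lemma \ref{le4} the cosets of $a$ and $b$ satisfy the hypothesis of Proposition \ref{pr2}. Therefore
$$\zeta=Q\zeta=\pi(b)\theta(1)-\theta(b)=0.\qedhere$$
\end{proof}

The dual form of Theorem \ref{th4} is a substitute for the range inclusion.

\begin{co}\label{co4}
Let $a,b\in\bh$ satisfy (\ref{dom}), and let $1\leq q\leq2$ and $\eps>0$. For every $x\in S_q$ there exists $y\in S_q$ such that
$$\|y\|_q\leq\kappa C(\eps)\|x\|_q\qquad\mbox{and}\qquad\|[b,x]-[a,y]\|_q\leq\eps\kappa\|a\|\|x\|_q.$$
\end{co}

\begin{proof}
Let $p$ be the exponent conjugate to $q$. By (\ref{41}) the functional $t\mapsto\tr(x[b,t])$ on $S_p$ is dominated by a sum of two seminorms. By the Hahn--Banach theorem it has the form
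$$t\mapsto\tr(zt)+\tr(y[a,t]),$$
where $\|z\|_q\leq\eps\kappa\|a\|\|x\|_q$ and $\|y\|_q\leq\kappa C(\eps)\|x\|_q$. This means that $[b,x]-[a,y]=-z$.
\end{proof}

Since the proof of Theorem \ref{th4} is indirect, it gives no bound for $C(\eps)$. It also does not extend to $p<2$, because $v\mapsto tvs$ then need not be bounded as a map into the Hilbert--Schmidt class.

\smallskip
{\em Problem.} Does Theorem \ref{th4} hold for $1\leq p<2$?
\smallskip

The case $p=1$ would give Corollary \ref{co4} for all $x\in\bh$, with the operator norm, and hence an affirmative answer to the question from \cite{M} about the norm closure of $d_a(\bh)$. The examples in Sections 2 and 3 cannot decide that question. In all of them $b$ is a norm limit of polynomials in $a$, so $d_b(\bh)$ is contained in this closure.

\end{document}
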